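\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Algebraic construction of some extremal $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-group is \emph{ab-maximal} if its proper subgroups all have smaller
abelianization, and \emph{$d$-maximal} if they all need fewer generators.
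For every prime $p$ we show that a nonabelian ab-maximal group with
$|G:G'|=p^n$ and $|G'|=p^m$ exists if and only if $m\le n-3$ and
$(n,m)\ne(5,2)$. Eberhard and Sabatini obtained the extremal case $m=n-3$ for
$n\ge160$ and predicted it for $n\ge6$. We also construct $d$-maximal
$2$-groups in which $|G'|$ exceeds any fixed power of $|G:G'|$. They have
unbounded class and derived length, which answers a question of Mann.
Finally, we prove that a $d$-maximal $2$-group with $n$ generators has class
at most $n$, confirming a conjecture of Aiech, Zekraoui and Guerboussa.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $d(G)$ is the least number of
generators of $G$. A group $G$ is \emph{ab-maximal} if $|H:H'|<|G:G'|$
whenever $H<G$, and \emph{$d$-maximal} if $d(H)<d(G)$ whenever $H<G$. We study
how large $G'$ can be in a $p$-group of either kind.

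Eberhard and Sabatini \cite{ES25} showed that a nonabelian ab-maximal
$p$-group with $|G:G'|=p^n$ has $|G'|\le p^{n-3}$. Their main theorem says
that equality occurs for every $p$ when $n\ge160$. They also obtain equality
when $p\ge13$ and $n\ge12$, and they predict it for all $p$ and all $n\ge6$.
We confirm this prediction, and so determine all the possible orders.

\begin{theorem}\label{th:ab}
Let $p$ be a prime and let $n,m\ge1$. There is an ab-maximal $p$-group $G$
with $|G:G'|=p^n$ and $|G'|=p^m$ if and only if
\[
  m\le n-3\qquad\text{and}\qquad (n,m)\ne(5,2).
\]
When $p$ is odd, $G$ can be chosen of exponent $p$.
\end{theorem}

We use the reduction to linear algebra from \cite{ES25}. The main difficulty
is then to find $n-3$ alternating forms on $\F_p^n$ with no common totally
isotropic $3$-space. Over an algebraically closed field there are no such
forms for $n\ge5$ \cite{BGH87,CXY26}, so arithmetic must play a part. In place
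of the random forms of \cite{ES25}, we modify the map $(x,y)\mapsto xy^p-x^py$
on $\F_{p^{n-1}}$. This map is classical. For example, it gives the
commutators in some of Higman's Suzuki $2$-groups \cite{Hig63}; see also
\cite{GQ06} for the problem of avoiding isotropic planes. In our construction
there is no totally isotropic $3$-space provided that a certain polynomial of
degree $n-4$ has no root in $\F_p$. This explains the exception at $n=5$. No
computer calculation is needed.

For $d$-maximal groups, \cite[Theorem~1.2]{ES25} gives examples with
$|G:G'|=p^n$ and $|G'|=p^{n-2}$ for every $p$. This is optimal for odd $p$,
where the class is at most $2$ by a theorem of Laffey \cite{Laf73}. For $p=2$,
Minh \cite{Min96} found an example of class $3$ with $|G:G'|=|G'|=2^4$, and to
our knowledge no example of larger class has been found since.

\begin{theorem}\label{th:large}
For all $r,k\ge1$ there is a $d$-maximal $2$-group $G$ of class $r+1$ with
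\[
  |G:G'|=2^{k^22^r+r}\qquad\text{and}\qquad |G'|=2^{k^2r2^{r-1}}.
\]
If $k\ge3$, its derived length is $1+\lceil\log_2(1+r/3)\rceil$.
\end{theorem}

Thus $|G'|$ is not bounded by any power of $|G:G'|$. The theorem answers the
question of whether the class can be arbitrarily large
(\cite[Problem~5.1]{AZG22}, \cite[Question~1.2]{LSS24}). It also gives a
negative answer to Mann's question of whether the derived length is bounded
(\cite{Man99}, recalled in \cite[Section~5]{ES25}). The number of generators
has to grow in any such family, as was conjectured in
\cite[Conjecture~5.2]{AZG22}.

\begin{theorem}\label{th:upper}
Let $G$ be a $d$-maximal $2$-group with $d(G)=n$. The orders of the nontrivial
lower central factors of $G$ are strictly decreasing. In particular, $G$ has
class at most $n$ and $|G'|\le2^{n(n-1)/2}$.
\end{theorem}

\section{Basic properties of ab-maximal and $d$-maximal groups}

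\subsection{ab-maximal groups}

The necessity of the conditions in Theorem~\ref{th:ab} is known. It combines
Thompson's theorem that $G'\le Z(G)$ \cite{Tho69} with
\cite[Lemmas~2.2 and~2.6]{ES25}.

\begin{lemma}[Eberhard--Sabatini]\label{lem:nec}
If $G$ is a nonabelian ab-maximal $p$-group, then $|G:G'|\ge p^3|G'|$ and
$(|G:G'|,|G'|)\ne(p^5,p^2)$.
\end{lemma}

\subsection{$d$-maximal groups}

We write $G=G_1\ge G_2\ge\cdots$ for the lower central series. Recall that the
Frattini subgroup of a $2$-group is generated by the squares. The next lemma
is not new (cf.~\cite{Kah91,AZG22}), and the argument for (3) is that of
Thompson and Laffey.

\begin{lemma}\label{lem:basic}
Let $G$ be a $d$-maximal $2$-group.
\begin{enumerate}
\item If $N\trianglelefteq G$ and $N\le\Phi(G)$, then $G/N$ is $d$-maximal.
\item $G'=\Phi(G)$, and every $G_i/G_{i+1}$ is elementary abelian.
\item $G_3=\Phi(G_2)G_4$.
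\end{enumerate}
\end{lemma}
\begin{proof}
If $N\le H<G$ then $d(H/N)\le d(H)<d(G)=d(G/N)$, which is (1). Hence the
abelian group $G/G'$ is $d$-maximal, so it equals its subgroup of elements of
order at most $2$. This gives (2), and in particular $\Phi(G_2)\le G_3$.

Suppose (3) fails. By (1) we may assume that $|G_3|=2$ and that $G_2$ is
elementary abelian. Let $C=C_G(G_2)$ and $Z=G_2\cap Z(G)$. Commutation is a
perfect pairing $G/C\times G_2/Z\to G_3$, so $|G:C|=|G_2:Z|>1$. For $c\in C$
and $g\in G$ we have $[c^2,g]=[c,g]^2=1$, so $\Phi(C)\le Z$. Therefore
$|C:\Phi(C)|\ge|C:Z|=|G:G_2|$, contrary to $d$-maximality.
\end{proof}

\section{Reduction to linear algebra}

For a bilinear map $B$ and a subspace $H$, let $B(H,H)$ be the span of the
values of $B$ on $H\times H$. For ab-maximal groups we quote
\cite[Proposition~3.1]{ES25}, taking the power map to be zero when $p$ is odd.

\begin{proposition}[Eberhard--Sabatini]\label{prop:red}
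Let $V=\F_p^n$ and $W=\F_p^m$. Suppose that $B\colon V\times V\to W$ is an
alternating bilinear map with
\begin{equation}\label{eq:good}
  \dim W/B(H,H)<\dim V/H\qquad\text{for all subspaces } H<V.
\end{equation}
Then there is an ab-maximal group $G$ with $|G:G'|=p^n$ and $|G'|=p^m$, of
exponent $p$ if $p$ is odd.
\end{proposition}

For $d$-maximal groups we need a reduction that works in any class. A
$2$-group $N$ is \emph{powerful} if $N'\le\gen{x^4:x\in N}$. By a theorem of
Lubotzky and Mann (see \cite[Theorem~2.9]{DDMS99}), every subgroup of such a
group can be generated by $d(N)$ elements.

\begin{proposition}\label{prop:powerful}
Let $G$ be a $2$-group such that $N=\Phi(G)$ is powerful. Then every $H\le G$
satisfies
\[
  2^{d(H)}\le|HN:N|\cdot|N:\Phi(H)\Phi(N)|.
\]
\end{proposition}
\begin{proof}
We have $\Phi(H)\le H\cap N$ and $\Phi(H\cap N)\le\Phi(H)\cap\Phi(N)$. Hence
\begin{align*}
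  |H\cap N:\Phi(H)|\cdot|\Phi(H)\Phi(N):\Phi(N)|
  &=|H\cap N:\Phi(H)\cap\Phi(N)|\\
  &\le2^{d(H\cap N)}\le|N:\Phi(N)|.
\end{align*}
So $|H\cap N:\Phi(H)|\le|N:\Phi(H)\Phi(N)|$. Now multiply by
$|H:H\cap N|=|HN:N|$.
\end{proof}

\section{Totally isotropic sections of maps on finite fields}

In this section $q$ is any prime power. When $\dim W=\dim V-3$, the proper
subspaces $H$ that violate \eqref{eq:good} are those with
$\dim B(H,H)\le\dim H-3$. As in \cite{ES25}, we call them \emph{bad}.

\begin{proposition}\label{prop:main}
For every prime power $q$ and every $n\ge6$, there is an alternating bilinear
map $\F_q^n\times\F_q^n\to\F_q^{n-3}$ with no bad subspace.
\end{proposition}

This implies Theorem~\ref{th:ab}. Indeed, \eqref{eq:good} is preserved when
$W$ is replaced by a quotient, so Proposition~\ref{prop:red} gives all pairs
with $n\ge6$ and $m\le n-3$. For the pairs $(4,1)$ and $(5,1)$ we use an
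alternating form of rank $4$, which vanishes on no hyperplane.
Lemma~\ref{lem:nec} excludes the other pairs.

Here is the construction. Let $\ell=n-1\ge5$ and $L=\F_{q^\ell}$, with trace
$\Tr\colon L\to\F_q$. Spans and dimensions are over $\F_q$ unless stated
otherwise. Put
\[
  D(x,y)=xy^q-x^qy\qquad(x,y\in L).
\]
Fix $\theta$ with $L=\F_q(\theta)$, and let $K_0=\gen{1,\theta}$. Given
$\kappa\in L^\times$, put $K=\kappa K_0$, $V=L\oplus\F_qe$ and $W=L/K$, and
define
\[
  B_\kappa(x+se,\,y+te)=D(x,y)+sy-tx+K\qquad(x,y\in L,\ s,t\in\F_q).
\]
This map is alternating, and depends only on the \emph{class} of $\kappa$ in
$L^\times/\F_q^\times$. Note that $B_\kappa(e+z,x)=\phi_z(x)+K$ for
$x,z\in L$, where
\[
  \phi_z(x)=x+D(z,x)=(1-z^q)x+zx^q.
\]
We will show that some $B_\kappa$ has no bad subspace.

For a vector $\bv$ over $L$, let $\bv_i$ be the result of raising its entries
to the power $q^i$. Suppose that the entries of $\bv$ span a subspace $U$ of
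dimension $h$. By the Moore determinant criterion \cite[Lemma~3.51]{LN97}, the
$L$-span of the $\bv_i$ has dimension $h$ over $L$, and any $h$ consecutive
$\bv_i$ are a basis of it. Also, a relation $\sum c_i\bv_i=0$ says that
$\sum c_ix^{q^i}$ vanishes on $U$, so the same relation holds for every vector
with entries in $U$.

\begin{lemma}\label{lem:growth}
Let $U\le L$ have dimension $h\ge3$.
\begin{enumerate}
\item $\dim D(U,U)\ge h$.
\item Suppose that $h\ge4$, that $\dim D(U,U)=h$, and that
$\phi_z(U)\le D(U,U)$ for some $z\in L$. Then $\F_{q^h}\subseteq L$ and
$U=\lambda\F_{q^h}$ for some $\lambda\in L^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bv\in L^h$ list a basis of $U$. The coordinates of
$\bw=\bv_0\wedge\bv_1$ span $D(U,U)$, so $\dim D(U,U)$ is the $L$-dimension of
the $L$-span of the vectors $\bw_i=\bv_i\wedge\bv_{i+1}$. There is a relation
$\sum_{i=0}^hc_i\bv_i=0$ with $c_0c_h\ne0$. This relation and its conjugate
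express $\bv_0$ and $\bv_{h+1}$ in the basis $\bv_1,\dots,\bv_h$. The vectors
$\bw_1,\dots,\bw_{h-1}$ are independent over $L$, and modulo their $L$-span
\[
  c_0\bw_0\equiv\sum_{i=3}^hc_i\,\bv_1\wedge\bv_i,\qquad
  c_h^q\bw_h\equiv\sum_{i=1}^{h-2}c_{i-1}^q\,\bv_i\wedge\bv_h.
\]
In both sums $\bv_1\wedge\bv_h$ has a nonzero coefficient. This proves (1).

Under the hypotheses of (2) the two sums are proportional. They share no basis
element except $\bv_1\wedge\bv_h$, so $c_i=0$ for $3\le i\le h-1$ and for
$1\le i\le h-3$. If $h\ge5$, it follows that $\bv_h$ is a multiple of $\bv_0$.
If $h=4$, we obtain $\bv_4=a\bv_0+b\bv_2$ for some $a,b\in L$, and then
\[
  \bw_4=\bv_4\wedge(a^q\bv_1+b^q\bv_3)=a^{q+1}\bw_0-a^qb\,\bw_1-b^q\bw_3.
\]
The vector $\bu=(1-z^q)\bv_0+z\bv_1$ has its entries in $D(U,U)$, so
\[
  \bu_4=a^{q+1}\bu_0-a^qb\,\bu_1-b^q\bu_3.
\]
Comparing coefficients of $\bv_3$ in the basis $\bv_0,\dots,\bv_3$ gives
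$z^{q^4}b^q=-b^q(1-z^{q^4})$, whence $b=0$.

In all cases, therefore, $x^{q^h-1}$ is constant on $U\setminus\{0\}$. For
nonzero $\lambda\in U$ we get $\lambda^{-1}U\subseteq\F_{q^h}$, and both sets
have $q^h$ elements.
\end{proof}

\begin{lemma}\label{lem:shape}
Every bad subspace for $B_\kappa$ has the form $H=U\oplus\gen{e+z}$ with
$U\le L$ and $z\in L$, where either
\begin{enumerate}
\item $\dim U=2$ and $D(U,U)+\phi_z(U)\le K$, or
\item $\dim U=\dim D(U,U)=3$ and $K+\phi_z(U)\le D(U,U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A bad subspace $H$ has dimension at least $3$. If $H\le L$, then
$\dim B_\kappa(H,H)\ge\dim H-2$ by Lemma~\ref{lem:growth}(1), a contradiction.
So $H=U\oplus\gen{e+z}$, where $U=H\cap L$ has dimension $h$ with
$2\le h<\ell$. Badness says that
\[
  \dim\bigl(D(U,U)+\phi_z(U)+K\bigr)\le h.
\]
If $h=2$ this gives (1). If $h\ge3$, then $D(U,U)$ must have dimension $h$ and
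contain $K+\phi_z(U)$. If $h\ge4$, then Lemma~\ref{lem:growth}(2) gives
$K\le D(U,U)\le\lambda^{q+1}\F_{q^h}$. Hence $\theta\in\F_{q^h}$, which is
impossible because $h<\ell$.
\end{proof}

We treat the two cases in turn. Put
\[
  \gamma=\kappa^q(\theta^q-\theta)^{q+1},
\]
and call $\kappa$ \emph{admissible} if $\Tr(\gamma c^{-1-q-q^2})\ne0$ for all
nonzero $c\in K_0$. This depends only on the class of $\kappa$.

\begin{lemma}\label{lem:three}
If $\kappa$ is admissible, then $B_\kappa$ has no totally isotropic subspace
of dimension $3$.
\end{lemma}
\begin{proof}
Such a subspace $H$ is as in Lemma~\ref{lem:shape}(1). Since $D(U,U)$ is
one-dimensional, the map $U\to K/D(U,U)$ induced by $\phi_z$ kills some
$y\ne0$. Extend $y$ to a basis $x,y$ of $U$, and let $c=D(x,y)$, a nonzero
element of $K$. Adding a multiple of $x$ to $z$ does not change $H$, so we may
assume that $\phi_z(y)=0$. Put $b=\phi_z(x)\in K$. Then $D(y,z)=y$ and
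$D(z,x)=b-x$, and the identity
\[
  xD(y,z)+yD(z,x)+zD(x,y)=0
\]
gives $z=-yb/c$. Therefore
\[
  y=D(y,z)=y^{q+1}D(b,c)/c^{q+1}.
\]
In particular $D(b,c)\ne0$. Thus $b,c$ is a basis of $K$, and
$D(b,c)\in\F_q^\times\kappa^{q+1}(\theta^q-\theta)$. Now
$c/y^{q+1}=x/y-(x/y)^q$ has trace zero, and hence so does
\[
  (c/y^{q+1})^q=D(b,c)^{q+1}c^{-1-q-q^2}
  \in\F_q^\times\,\gamma\,(c/\kappa)^{-1-q-q^2}.
\]
As $c/\kappa\in K_0$, this contradicts admissibility.
\end{proof}

Let $R_j$ be the number of monic polynomials of degree $j$ in $\F_q[X]$ with
no root in $\F_q$.

\begin{lemma}\label{lem:count}
There are exactly $q^2R_{n-4}$ admissible classes.
\end{lemma}
\begin{proof}
Let $f$ be the minimal polynomial of $\theta$, let $\theta_i=\theta^{q^i}$,
and for any $\gamma\in L$ put
\[
  f_i=\frac{f}{(X-\theta_i)(X-\theta_{i+1})(X-\theta_{i+2})},\qquad
  g_\gamma=\sum_{i=0}^{\ell-1}\gamma^{q^i}f_i.
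\]
Then $g_\gamma$ lies in the space $\mathcal P$ of polynomials over $\F_q$ of
degree at most $\ell-3$. Its coefficient of $X^{\ell-3}$ is $\Tr\gamma$, and
\[
  g_\gamma(a)=f(a)\Tr\bigl(\gamma(a-\theta)^{-1-q-q^2}\bigr)\qquad(a\in\F_q).
\]
So $\kappa$ is admissible if and only if the corresponding $g_\gamma$ has
degree exactly $\ell-3=n-4$ and has no root in $\F_q$.

We claim that the linear map $L\to\mathcal P$, $\gamma\mapsto g_\gamma$, is
surjective. Let $\psi$ be a linear functional on $\mathcal P$ that vanishes on
the image, and extend it $L$-linearly to $\mathcal P\otimes L$. Then
$\Tr(\gamma\psi(f_0))=0$ for all $\gamma$. So $\psi(f_0)=0$, and
$\psi(f_i)=\psi(f_0)^{q^i}=0$ for all $i$. But $f_0,\dots,f_{\ell-3}$ is a
basis of $\mathcal P\otimes L$, because $f_j(\theta_{j+2})\ne0$ while
$f_i(\theta_{j+2})=0$ for $0\le i<j\le\ell-3$. Hence $\psi=0$, as claimed.

Each fibre therefore has $q^2$ elements. Since $\kappa\mapsto\gamma$ is an
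$\F_q$-linear bijection of $L$, the lemma follows.
\end{proof}

It remains to discard the classes with a bad subspace of dimension $4$. Call a
$3$-dimensional subspace $T=\gen{1,\theta,u}$ of $L$ \emph{quadratic} if
$\by=(1,\theta,u)$ is a zero of some quadratic form $Q(X,Y,Z)$ over $\F_q$
whose coefficient of $Z^2$ is nonzero. This does not depend on the choice of
$u\in T\setminus K_0$.

Given $u$, the form $Q$ is unique up to a scalar. Indeed, two non-proportional
choices would both vanish at the $\ell\ge5$ distinct projective points
$\by_i$. By B\'ezout's theorem their greatest common divisor would be linear,
so $Q$ would factor over $\F_q$. This is impossible, since $1,\theta,u$ are
independent.

Write $Q(\cdot,\cdot)$ for the polar form of $Q$, and say that $T$
\emph{obstructs} $\kappa$ if
\begin{equation}\label{eq:obstruct}
  \kappa^q\,Q(\by_0,\by_1)^{q+1}\in\F_q^\times\det(\by_0,\by_1,\by_2).
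\end{equation}
A different choice of $u$ or $Q$ changes $Q(\by_0,\by_1)$ and the determinant
only by factors in $\F_q^\times$. The determinant is nonzero, so each
quadratic subspace obstructs at most one class.

\begin{lemma}\label{lem:four}
If $\kappa$ is admissible and $B_\kappa$ has a bad subspace, then some
quadratic subspace obstructs $\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:three}, the bad subspace $H$ is as in
Lemma~\ref{lem:shape}(2). Write $\kappa^{-1}D(U,U)=\gen{1,\theta,u}$ and
$\by=(1,\theta,u)$. If $\bv=(x,x',x'')$ lists a basis of $U$, then the cross
product
\[
  \bw=\bv_0\times\bv_1=\bigl(D(x',x''),\,D(x'',x),\,D(x,x')\bigr)
\]
lists a basis of $D(U,U)$. Replacing $\bv$ by $g\bv$, with
$g\in\mathrm{GL}_3(\F_q)$, replaces $\bw$ by $(\det g)g^{-\top}\bw$. So, after
changing $\kappa$ within its class, we may assume that $\bw=\kappa\by$.

Since $\phi_z(U)\le D(U,U)$, there is a matrix $M\in\Mat_3(\F_q)$ with
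\[
  M\bw_0=(1-z^q)\bv_0+z\bv_1,\qquad\text{and hence}\qquad
  M\bw_1=(1-z^{q^2})\bv_1+z^q\bv_2.
\]
Let $Q(\bx)=\bx\cdot M\bx$ and $\Delta=\det(\bv_0,\bv_1,\bv_2)$. Then
$Q(\bw)=0$, and
\[
  Q(\bw_0,\bw_1)=\bw_1\cdot M\bw_0+\bw_0\cdot M\bw_1
  =(1-z^q)\Delta+z^q\Delta=\Delta.
\]
On the other hand $\bw_0\times\bw_1=\Delta\bv_1$, so
\[
  \det(\bw_0,\bw_1,\bw_2)=\Delta\,\bv_1\cdot\bw_2=\Delta^{q+1}
  =Q(\bw_0,\bw_1)^{q+1}.
\]
Substituting $\bw=\kappa\by$ gives \eqref{eq:obstruct}.

Finally, suppose that the coefficient $M_{33}$ of $Z^2$ in $Q$ is zero. The
first two entries of $\bw$ span $K$, so $D(x'',U)\le K$ and
$\phi_z(x'')\in K$. Thus $x''$ lies in the radical of the restriction of
$B_\kappa$ to $H$. This restriction takes values in the line $D(U,U)/K$, so it
is an alternating form of rank at most $2$ on a $4$-space. It therefore has a
totally isotropic $3$-space, contrary to Lemma~\ref{lem:three}. Hence
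$\gen{1,\theta,u}$ is quadratic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
It is enough to find an admissible class that is not obstructed. There are
$q^5$ forms $Q$ in which $Z^2$ has coefficient $1$. Of these, $q^2(q^2+1)/2$
factor over $\F_q$ and have no zero $(1,\theta,u)$ with $u\notin K_0$. Each of
the others has at most two such zeros. A quadratic subspace accounts for
$q^3-q^2$ values of $u$, so the number of quadratic subspaces is at most
\[
  \frac{2q^5-q^2(q^2+1)}{q^3-q^2}=2q^2+q+1<3q^2.
\]
By Lemma~\ref{lem:count} we are done, for any choice of $\theta$, if
$R_{n-4}\ge3$. For $q\ge3$ this always holds, since $R_2=(q^2-q)/2$,
$R_3=(q^3-q)/3$ and $R_{j+2}\ge R_j$. For $q=2$ we have $R_j=2^{j-2}$ for
$j\ge2$, so it holds when $n\ge8$.

Now let $q=2$ and $n\in\{6,7\}$. A quadratic subspace $T=\gen{1,\theta,u}$ has
$u^2+cu\in\gen{1,\theta,\theta^2}$ for some $c\in K_0$. If $c=0$, then
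$T=\gen{1,\theta,\sqrt\theta}$. If $c\ne0$, choose $b$ with $K_0=\gen{b,c}$,
and put $t=b/c$ and $s=u/c$. Then $s^2+s\in\gen{1,t,t^2}$ and $s\notin\F_2$.
Adding $b$ to $u$ if necessary, we may assume that
\[
  s^2+s\in\{1,\ t,\ t+1\}.
\]
Given $c$, each of these three equations yields at most one $T$, and yields
none unless its right-hand side has trace zero.

\emph{Case $n=7$:} There are $8$ admissible classes. Let $\theta$ be a root of
the irreducible polynomial $X^6+X^5+X^4+X+1$, so that $\Tr1=0$ and
$\Tr\theta=\Tr\theta^{-1}=1$. Each of $c=0,1,\theta$ yields at most one
quadratic subspace, and $c=\theta+1$ yields at most three. So at most $6$
classes are obstructed.

\emph{Case $n=6$:} There are $4$ admissible classes. Let $\theta$ be a root of
the irreducible polynomial $X^5+X^2+1$. Since $\Tr1=1$, each of the three
nonzero $c$ yields at most one quadratic subspace. It now suffices to show
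that the subspace with $u=\sqrt\theta$ obstructs no admissible class. Here
$Q=Z^2+XY$ and $Q(\by_0,\by_1)=\theta^2+\theta$. Also $u$ is conjugate to
$\theta$, so $u^5=u^2+1$. Thus \eqref{eq:obstruct} says that
\[
  \gamma=\det\begin{pmatrix}1&u^2&u\\1&u^4&u^2\\1&u^8&u^4\end{pmatrix}
  =u^{10}+u^9+u^8+u^6+u^5+u^4=u^4+u^3+1.
\]
Newton's identities give $\Tr u^4=\Tr u=0$ and $\Tr u^3=1$. Hence
$\Tr\gamma=0$, and $\kappa$ is not admissible.
\end{proof}

\section{The lower central series of $d$-maximal $2$-groups}

\subsection{Groups of large class}

Let $E$ be an elementary abelian group of order $2^r$, let $A=\Z[E]$, and let
$X=\operatorname{Hom}(E,\{\pm1\})$. Each $\chi\in X$ acts on $A$ by the ring
automorphism with $t\mapsto\chi(t)t$ for $t\in E$. Let $J$ be the additive
group spanned by the elements
\[
  f_\chi=\sum_{t\in E}\chi(t)t\qquad(\chi\in X).
\]
Since $tf_\chi=\chi(t)f_\chi$ and $X$ permutes the $f_\chi$, this is an
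$X$-invariant ideal. We have
\begin{equation}\label{eq:J}
  |A:J|=2^{r2^{r-1}},\qquad J\cap\Z=2^r\Z.
\end{equation}
The first equality holds because the character table $C$ of $E$ satisfies
$CC^\top=2^rI$. The second holds because $\sum_\chi f_\chi=2^r$ and the
augmentation maps $J$ into $2^r\Z$.

Let $S=\Mat_k(A/8J)$, a finite ring of characteristic $2^{r+3}$. For $i\ge2$
let $P_i=1+2^iS$. This is a $2$-group, and it is trivial if and only if
$i\ge r+3$. Our group is
\[
  G=P_2\rtimes X.
\]

\begin{proof}[Proof of Theorem~\ref{th:large}]
For $i,j\ge2$ we have $[P_i,P_j]\le P_{i+j}$ and
\[
  (1+2^ia)^2\equiv1+2^{i+1}a\pmod{2^{i+2}S}.
\]
So squaring maps $P_i/P_{i+1}$ onto $P_{i+1}/P_{i+2}$. By downward induction,
the squares in $P_i$ generate $P_{i+1}$ and the fourth powers generate
$P_{i+2}$. Thus $P_i$ is powerful and $\Phi(P_i)=P_{i+1}$. Since $X$ acts
trivially on $A/2A$, each $P_i/P_{i+1}$ is central in $G/P_{i+1}$. In
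particular $G/P_3$ is elementary abelian, and $\Phi(G)=P_3$.

Let
\[
  M=\Mat_k(A/2A)=\bigoplus_{t\in E}\Mat_k(\F_2)\,t,\qquad
  Z=\Mat_k(\F_2)\sum_{t\in E}t.
\]
All the $f_\chi$ are congruent modulo $2$, so $Z$ is the image of $\Mat_k(J)$
in $M$. Hence $1+4a\mapsto a$ and $1+8a\mapsto a$ induce isomorphisms
\[
  P_2/P_3\cong M,\qquad P_3/P_4\cong M/Z.
\]
In particular $d(G)=r+\dim M=r+k^22^r$.

Let $H\le G$ with $d(H)\ge d(G)$. Let $Y$ be the image of $H$ in $X$, let $U$
be the image of $H\cap P_2$ in $M$, and let $T/Z$ be the image of $\Phi(H)$ in
$M/Z$. By Proposition~\ref{prop:powerful},
\[
  r+\dim M\le d(H)\le\dim Y+\dim U+\dim M-\dim T.
\]
Squaring the elements of $H\cap P_2$ shows that $U\le T$. It follows that
$Y=X$ and $U=T$. In particular $Z\le U$.

For $\chi\in X$, let $\varepsilon_\chi$ be the projection of $\Mat_k(A)$, or
of $M$, that retains the components indexed by those $t$ with $\chi(t)=-1$.
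Choose $h\in H$ with image $\chi$, and let $x=1+4a\in H\cap P_2$. As $P_2/P_4$
is abelian,
\[
  [x,h]\equiv x^{-1}x^\chi\equiv1+4(a^\chi-a)=1-8\varepsilon_\chi(a)
  \pmod{P_4}.
\]
Since $[x,h]\in\Phi(H)$, we conclude that $\varepsilon_\chi(U)\le T=U$. The
characters separate the points of $E$, so the projection onto any one
component $\Mat_k(\F_2)\,t$ is a product of operators $\varepsilon_\chi$ and
$1-\varepsilon_\chi$. This projection therefore preserves $U$, and it maps $Z$
onto that component. Hence $U=M$. So $H\Phi(G)=G$ and $H=G$, which proves that
$G$ is $d$-maximal.

By Lemma~\ref{lem:basic}(2) we have $G'=P_3$. Thus $|G:G'|=2^{d(G)}$ and
$|G'|=|A:J|^{k^2}$, and \eqref{eq:J} gives the stated orders. If
$G_i=P_{i+1}$ with $i\ge2$, then $G_{i+1}\le P_{i+2}$ by centrality, while
$G_{i+1}\ge\Phi(G_i)=P_{i+2}$ by Lemma~\ref{lem:basic}(2). So $G_i=P_{i+1}$
for all $i\ge2$, and the class is $r+1$.

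Finally let $k\ge3$, and write $e_{ij}$ for the matrix units. For distinct
$i,j,l$ and integers $a,b$ we have $[1+ae_{ij},1+be_{jl}]=1+abe_{il}$. By
induction on $s\ge0$, the term $G^{(s+1)}$ of the derived series lies in
$P_{3\cdot2^s}$ and contains $1+2^{3\cdot2^s}e_{ij}$ for all $i\ne j$. It is
therefore trivial if and only if $3\cdot2^s\ge r+3$.
\end{proof}

\subsection{An upper bound}

The idea in the next proof comes from Serre's theorem that the zero set of an
ideal closed under Steenrod operations is a union of rational subspaces
\cite{Ser65}, and from Carlsson's use of it for quadratic forms \cite{Car80}.
See \cite{PY07} for the connection with group extensions. We prove directly
the case that we need.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Assume $G\ne1$, and let $\g_i=G_i/G_{i+1}$. By Lemma~\ref{lem:basic}(2),
$\bigoplus\g_i$ is a graded Lie algebra over $\F_2$, generated by the
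$n$-dimensional space $V=\g_1$. Squaring induces a quadratic map
$F\colon V\to\g_2$ with polar form $[\cdot,\cdot]$, and linear maps
$\pi\colon\g_i\to\g_{i+1}$ for $i\ge2$. The identity
$[a^2,b]=[a,b]\,[[a,b],a]\,[a,b]$ gives
\begin{equation}\label{eq:square}
  [\pi w,y]=\pi[w,y],\qquad [F(x),y]=\pi[x,y]+[[x,y],x]
\end{equation}
for $x,y\in V$ and $w\in\g_i$, $i\ge2$. By Lemma~\ref{lem:basic}(3) we have
$\g_3=\pi\g_2$, and the first identity then gives $\g_{i+1}=\pi\g_i$ for all
$i\ge2$. Also $\dim\g_2\le d(G')<n$. So it suffices to show that
$\pi\colon\g_i\to\g_{i+1}$ is not bijective when $i\ge2$ and $\g_i\ne0$.

Suppose that it is bijective. Let $W=\g_i$ and $s=\dim W$, so that $0<s<n$.
For $x,y\in V$ and $w\in W$ define elements of $W$ by
\[
  Q(x)=\pi^{i-2}F(x),\qquad B(x,y)=\pi^{i-2}[x,y],\qquad
  A_yw=\pi^{-1}[w,y].
\]
By \eqref{eq:square} and the Jacobi identity, for all $x,y,z\in V$,
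\begin{equation}\label{eq:closed}
  A_yQ(x)+A_xB(x,y)=B(x,y),\qquad A_xB(y,z)+A_yB(z,x)+A_zB(x,y)=0.
\end{equation}

Fix bases of $V$ and $W$, and extend scalars to $\overline\F_2$, so that $A$
and $B$ remain bilinear and $Q$ remains a homogeneous quadratic map with polar
form $B$. Let $\sigma$ be the map that squares all coordinates. Then
\begin{equation}\label{eq:cubic}
  A_xQ(x)=B(x,\sigma x)\qquad(x\in V\otimes\overline\F_2).
\end{equation}
To see this, write $x=\sum x_je_j$ and let $j,k,l$ be distinct. By
\eqref{eq:closed}, the coefficients of $x_j^3$, $x_j^2x_k$ and $x_jx_kx_l$ on
the left are $0$, $B(e_j,e_k)$ and $0$, just as on the right.

Let $\mathcal Z\subseteq V\otimes\overline\F_2$ be the zero set of $Q$. It is
stable under $\sigma$. We claim that $B(x,\sigma^jx)=0$ for all
$x\in\mathcal Z$ and $j\ge0$. This is trivial for $j=0$, and follows from
\eqref{eq:cubic} for $j=1$. If it holds up to some $j\ge1$, then
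$y=x+\sigma^jx$ lies in $\mathcal Z$, and so
\[
  0=B(y,\sigma y)=B(x,\sigma^{j+1}x),
\]
the other three terms vanishing by induction. This proves the claim.

It follows that $Q$ vanishes on the $\overline\F_2$-span of the conjugates of
$x$. Being Galois-stable, this span is $U\otimes\overline\F_2$ for some
$U\le V$. Hence $\mathcal Z$ is a finite union of subspaces of this form. But
$\mathcal Z$ contains $0$ and is defined by $s$ equations, so
$\dim\mathcal Z\ge n-s$ by Krull's theorem. Therefore $Q$ vanishes on some
$U\le V$ of dimension $n-s$.

Let $H<G$ be the preimage of $U$. The image of $\Phi(H)$ in $\g_2$ lies in the
kernel of the surjection $\pi^{i-2}\colon\g_2\to W$, so $|G':\Phi(H)|\ge2^s$.
Thus $d(H)\ge(n-s)+s=n$, contrary to $d$-maximality.
\end{proof}

\section{Open problems}

Let $2^{\mu(n)}$ be the largest order of $G'$ among the $d$-maximal $2$-groups
$G$ with $|G:G'|=2^n$. Our results give
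\[
  \bigl(\tfrac12-o(1)\bigr)\,n\log_2n\le\mu(n)\le\tfrac12n(n-1).
\]
For the lower bound, note that a direct product $P\times P^*$ of $d$-maximal
$2$-groups is $d$-maximal, since $d(H)\le d(H\cap P)+d(HP/P)$ for every
subgroup $H$. Choose $r$ with $2^r$ within a factor $2$ of $n/\log_2n$. Then
take $\lfloor n/(2^r+r)\rfloor$ copies of the group in Theorem~\ref{th:large}
with $k=1$, and make up the remaining generators with copies of $C_2$. We have
not been able to close the gap between the two bounds.

\begin{question}
Is $\mu(n)=O(n\log n)$? More strongly, is the class of a $d$-maximal $2$-group
$G$ at most $\log_2d(G)+O(1)$?
\end{question}

\end{document}
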